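\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Hy{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Isom{\operatorname{Isom}}
\def\dist{\operatorname{dist}}
\def\vol{\operatorname{vol}}
\def\rk{\operatorname{rk}}

\begin{document}
\title{Finite Groups, Reflections and Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belolipetsky and Lubotzky proved that in each dimension $n\ge2$ all finite
groups occur as isometry groups of compact hyperbolic manifolds. We give a
short constructive proof. The manifolds are glued from copies of a single
block, which carries a mark that can be recognized from short closed
geodesics. Apart from elementary hyperbolic geometry, the proof uses only the
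cocompactness of one classical arithmetic group.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Hy^n$ for hyperbolic $n$-space and $H$ for the group of all its
isometries. A compact hyperbolic $n$-manifold has the form
$M=B\backslash\Hy^n$ with $B$ a torsion-free cocompact lattice in $H$, and
then $\Isom(M)\cong N_H(B)/B$ is a finite group.

That every finite group arises in this way was shown by Greenberg~\cite{G} for
$n=2$ and by Kojima~\cite{K} for $n=3$. In arbitrary dimension, Long and
Reid~\cite{LR} found manifolds with no non-trivial orientation preserving
isometry, and Belolipetsky and Lubotzky~\cite{BL} settled the general case.
The proof in~\cite{BL} uses the non-arithmetic lattices of Gromov and
Piatetski-Shapiro, Margulis' commensurator theorem, strong approximation, a
theorem on automorphisms of free groups proved by pro-$p$ methods, and
estimates from subgroup growth. The counting method has since been adapted to
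complex hyperbolic surfaces by Lubotzky and Stover~\cite{LS}, and to
arithmetic hyperbolic manifolds by Belolipetsky and Cheetham-West~\cite{BC}.
We know of no earlier proof for all $n$ which avoids it.

The purpose of this paper is to prove the theorem without any of these tools.

\begin{theorem}[Belolipetsky--Lubotzky]\label{main}
Let $n\ge2$ and let $G$ be a finite group. Then $\Isom(M)\cong G$ for
infinitely many pairwise non-isometric compact hyperbolic $n$-manifolds $M$.
\end{theorem}

Here is the idea. We construct one compact hyperbolic manifold $Y$ with
totally geodesic boundary, and glue copies of $Y$ along a graph whose edges
have three colours and whose colour preserving automorphism group is $G$. The
difficulty is to show that every isometry of the result comes from the graph.
For this we use a configuration of $n+1$ boundary hyperplanes in the universal
cover of $Y$ as a mark. The mark can be recognized after gluing, because the
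common perpendiculars of its hyperplanes double up to short closed geodesics.
It occurs only once in $Y$, for an arithmetic reason. The normal vectors of
the hyperplanes form a basis, and $Y$ is cut out of the manifold defined by
the matrices which are congruent to $\pm1$ modulo $m$ \emph{in this basis}. An
isometry carrying the mark to another copy of it turns out to be such a
matrix, and so is a deck transformation.

Several ingredients are borrowed. Cutting an arithmetic manifold along
hypersurfaces and doubling, so as to create short geodesics, is Agol's
inbreeding construction~\cite{A}, which was extended to all dimensions
in~\cite{BT} and~\cite{BHW}. The congruence argument that keeps the
hypersurfaces apart is a form of \cite[Lemma~3.1]{BT}, which generalizes a
lemma of Margulis and Vinberg~\cite{MV}; see also Millson~\cite{Mi}. Realizing
a group by a modified Cayley graph goes back to Frucht~\cite{F}. Blocks have
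been glued along combinatorial patterns to prescribe isometry groups in
dimensions three~\cite{CFMP} and four~\cite{KS}, and to count commensurability
classes in all dimensions~\cite{GL}. What we add is the mark, and with it the
rigidity property in Proposition~\ref{lattice}(ii).

In \S2 we discuss groups generated by reflections in disjoint hyperplanes. The
graph is written down in \S3, in the language of permutations. In \S4 we
construct the block and prove Theorem~\ref{main}. The remarks in \S5, which
are not needed for the proof, treat two questions from~\cite{BL} on
orientation and volume.

\section{Geometric preliminaries}

Throughout this section $d$ is a positive number. For $h\in H$ put
$\ell(h)=\inf_x\dist(x,hx)$. Recall that two distinct hyperplanes have at most
one common perpendicular line. If they are at distance $s>0$, then they have
one, and the product of their reflections is a translation along it with
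$\ell=2s$.

\subsection{}
Call a family of hyperplanes \emph{$d$-separated} if any two of its members
are at distance at least $d$. Such a family is locally finite. It cuts $\Hy^n$
into closed convex \emph{chambers}, and the members which bound a chamber are
its \emph{walls}. Since each hyperplane separates $\Hy^n$, the chambers and
the hyperplanes are the vertices and the edges of a tree. Two members at
distance less than $2d$ cannot have a third between them, so they are adjacent
edges. Pairwise adjacent edges of a tree share a vertex, and therefore:
\medskip

$(*)$ \emph{Two or more members of a $d$-separated family, with mutual
distances less than $2d$, are walls of a unique common chamber.}

\subsection{}\label{refl}
Let $Q$ be a chamber of a $d$-separated family, and let $W$ be the group
generated by the reflections in the walls of $Q$. We call these reflections
the \emph{generators}. By the simplest case of Poincar\'e's polyhedron
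theorem, $W$ is the free product of the corresponding groups of order two, and
the \emph{tiles} $wQ$, $w\in W$, are distinct and tessellate $\Hy^n$. (Copies
of $Q$ glued along the Cayley tree of the free product form a simply connected
hyperbolic manifold. It is complete because the walls are at least $d$ apart,
so it is $\Hy^n$.)

The walls of the tiles will be called \emph{mirrors}. A segment joining two
mirrors crosses some tile from one wall to another, so the mirrors form a
$d$-separated family. Its chambers are the tiles, and its tree $T$ is the
Cayley graph of $W$.

If $w$ is a cyclically reduced word of length $k\ge2$ in the generators, then
\begin{equation}\label{length}
\ell(w)\ge kd.
\end{equation}
Indeed, $kj$ mirrors separate $Q$ from $w^jQ$. Hence for $y\in Q$ and any
$x\in\Hy^n$,
$$(kj-1)d\le\dist(y,w^jy)\le j\dist(x,wx)+2\dist(x,y),$$
and we let $j\to\infty$.

The next lemma recognizes a mirror from translations alone.

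\begin{lemma}\label{mirror}
Let $\sigma_1,\sigma_2,\sigma_3\in H$ be the reflections in hyperplanes
$U_1,U_2,U_3$ whose mutual distances lie in the interval $(d,3d/2)$. If
$\sigma_1\sigma_2$ and $\sigma_2\sigma_3$ belong to $W$, then $U_2$ is a
mirror.
\end{lemma}

\begin{proof}
The elements $\alpha=\sigma_1\sigma_2$, $\beta=\sigma_2\sigma_3$ and
$\alpha\beta=\sigma_1\sigma_3$ are translations with $0<\ell<3d$. By
\eqref{length}, $\alpha$ is conjugate in $W$ to a product of two distinct
generators. So it is the product of the reflections in two walls of a tile.
The mirrors of the dihedral group generated by these two reflections are
perpendicular to the axis of $\alpha$, and they are the edges of a line
$T_\alpha$ in $T$. Define $T_\beta$ likewise.

The two lines share an edge, by a standard argument on trees
(cf.~\cite[\S1]{CM}). Suppose they do not. After conjugating by an element of
$W$, we may assume that $Q$ is the vertex of $T_\alpha$ nearest to $T_\beta$.
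Let $w$ be the word, possibly empty, read along the shortest path from $Q$ to
$T_\beta$. Then $\alpha=xx'$ and $\beta=wyy'w^{-1}$, where $x,x'$ label the
edges of $T_\alpha$ at $Q$ and $y,y'$ label the edges of $T_\beta$ at $wQ$.
Distinct edges at a vertex have distinct labels, so the word $xx'wyy'w^{-1}$
is cyclically reduced. Now \eqref{length} gives $\ell(\alpha\beta)\ge4d$, a
contradiction.

Thus some mirror $U$ is perpendicular to the axes of both $\alpha$ and
$\beta$. So is $U_2$. The axes are distinct, since otherwise $U_1,U_2,U_3$
would be perpendicular to one line and the outer two would be more than $2d$
apart. Hence $U$ and $U_2$ have two common perpendiculars, and $U=U_2$.
\end{proof}

\section{The algebraic result}

Let $F=\langle a,b,c\mid a^2=b^2=c^2=1\rangle$. Statements of the following
kind are known from the theory of maps and hypermaps (see \cite{J}
and~\cite{BGK}). We give a direct proof.

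\begin{prop}\label{graph}
Let $G$ be a finite group generated by $g_1,\dots,g_r$, where $r\ge2$ and the
$g_i$ need not be distinct or non-trivial. Then $F$ has a torsion-free
subgroup $A$ of index $(2r+6)|G|$ with $N_F(A)/A\cong G$.
\end{prop}

\begin{proof}
Let $F$ act on $X=\{1,\dots,2r+6\}$ by
\begin{align*}
a&=(1,2)(3,4)\cdots(2r+5,2r+6),\\
b&=(2,3)(4,5)\cdots(2r+6,1),\\
c&=(1,2)(3,6)(4,5)\prod_{i=1}^r(6+i,\,6+r+i).
\end{align*}
The permutation $c$ agrees with $a$ only at $1,2$ and with $b$ only at $4,5$.
As $ab(2)=4$ and $ab(1)=2r+5$, the only solution in $X$ of the equations
\begin{equation}\label{point}
cx=ax,\qquad c(abx)=b(abx)
\end{equation}
is $x=2$.

Lift the action to $\Omega=X\times G$ as follows: $c$ interchanges $(6+i,g)$
and $(6+r+i,gg_i)$ for $1\le i\le r$, and in all other cases $a,b,c$ leave the
second coordinate unchanged. This action is transitive, since
$\langle a,b\rangle$ is transitive on each $X\times\{g\}$ and the $g_i$
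generate $G$. Let $A$ be the stabilizer of a point. Every non-trivial element
of finite order in $F$ is conjugate to $a$, $b$ or $c$, and these have no
fixed points. So $A$ is torsion-free.

The group $N_F(A)/A$ is isomorphic to the group $C$ of permutations of
$\Omega$ which commute with $F$. It contains $G$, acting by left
multiplication on the second coordinate. On the other hand, $C$ acts freely
because $F$ is transitive, and it preserves the set of solutions of
\eqref{point} in $\Omega$, which is $\{2\}\times G$. Hence $|C|\le|G|$, and
$C=G$.
\end{proof}

\section{Geometric realization}

Let $\cO=\Z[\sqrt2]$ and $f=-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2$, and let
$(\ ,\ )$ be the bilinear form with $(v,v)=f(v)$. The Galois conjugate of $f$
is positive definite. We take for $\Hy^n$ one sheet of the hyperboloid $f=-1$,
so that $H$ is the group of real automorphisms of $f$ preserving this sheet.
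Note that $-1\notin H$. A vector $v$ with $f(v)>0$ defines the hyperplane
$v^\perp\cap\Hy^n$. The hyperplanes defined by $v$ and $v'$ are at distance
$s>0$ if and only if
\begin{equation}\label{cosh}
\cosh s=\frac{|(v,v')|}{\sqrt{f(v)f(v')}}
\end{equation}
(see \cite[\S3.2]{R}). We need one classical fact about arithmetic groups
\cite{BH,MT}: \emph{the stabilizer in $H$ of $\cO^{n+1}$, and hence of any
$\cO$-submodule of finite index in $\cO^{n+1}$, is a cocompact lattice.}

\begin{prop}\label{lattice}
For each $n\ge2$ there are a cocompact lattice $\Gamma$ in $H$ and an
epimorphism $\varphi:\Gamma\to F$ whose kernel $K$ has the following
properties:
\begin{itemize}
\item[(i)] $K$ is torsion-free.
\item[(ii)] If $h\in H$ and $hKh^{-1}\le\Gamma$, then $h\in\Gamma$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1: the hyperplanes.}
Take distinct unit vectors $e_0,\dots,e_{n+2}$ in Euclidean $\R^n$, and put
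$v_i=(2^{-1/4}t,e_i)$ with $t<1$ close to $1$. Let $P_i$ be the hyperplane
defined by $v_i$, and let $d_{ij}=\dist(P_i,P_j)$ for $i\ne j$. By
\eqref{cosh},
$$\cosh d_{ij}=\frac{t^2-e_i\cdot e_j}{1-t^2},$$
so $d_{ij}=-\log(1-t^2)+O(1)$ as $t\to1$. We can therefore fix $t$ and $d>0$
such that
$$d<d_{ij}<3d/2\qquad(i\ne j).$$
Perturb the $v_i$, keeping these inequalities, so that they lie in
$\Q(\sqrt2)^{n+1}$, the vectors $v_0,\dots,v_n$ are linearly independent, and
the numbers $d_{ij}$, $i<j$, are all different. This is possible because
$\Q(\sqrt2)$ is dense in $\R$ and the last two conditions fail only on a
proper algebraic subset. After multiplying the $v_i$ by positive integers, we
may assume that
$$L=\cO v_0\oplus\dots\oplus\cO v_n$$
lies in $\cO^{n+1}$ and contains $v_{n+1}$ and $v_{n+2}$. The stabilizer
$\Gamma_0$ of $L$ in $H$ is a cocompact lattice.
\medskip

{\noindent\bf Step 2: a congruence subgroup.}
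For a positive integer $m$, let $\Delta$ consist of the elements of $\Gamma_0$
which act on $L/mL$ as $1$ or as $-1$. It is a normal subgroup of finite
index. We claim that for large $m$:
\begin{itemize}
\item[(a)] $2(v_i,v_j)\notin m\cO$ for all $i,j$.
\item[(b)] $\ell(\delta)\ge3d$ for all $\delta\in\Delta\smallsetminus\{1\}$.
\item[(c)] If $\delta\in\Delta$ and $\dist(\delta P_i,P_j)<2d$, then either
$i\ne j$ and this distance is $d_{ij}$, or $i=j$ and $\delta P_i=P_i$.
\end{itemize}

Part (a) is clear, as $(v_i,v_j)\ne0$. For (b), cocompactness implies that the
elements of $\Gamma_0$ with $\ell<3d$ fall into finitely many conjugacy
classes. A given non-trivial class misses $\Delta$ once $m$ is large, because
its elements are different from $\pm1$.

For (c), let $\delta$ act on $L/mL$ as $\varepsilon=\pm1$, so that
$$z=\varepsilon(\delta v_i,v_j)-(v_i,v_j)\in m\cO.$$
Since $f(\delta v_i)=f(v_i)$, the Cauchy--Schwarz inequality for the conjugate
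of $f$ bounds the Galois conjugate $\bar z$: we have $|\bar z|\le\kappa$, with
$\kappa$ independent of $\delta$ and $m$. If $z\ne0$, then $|z\bar z|\ge m^2$
and so $|z|\ge m^2/\kappa$. For large $m$, \eqref{cosh} would then give
$\dist(\delta P_i,P_j)\ge2d$. Hence $z=0$. If $i\ne j$, the distance is
$d_{ij}$ by \eqref{cosh}. If $i=j$, then
$f(\varepsilon\delta v_i-v_i)=-2z=0$. As the conjugate of $f$ is definite,
this forces $\delta v_i=\varepsilon v_i$. The claim is proved, and we fix such
an $m$.
\medskip

{\noindent\bf Step 3: the lattice.}
By (c), the family $\cP=\{\delta P_i:\delta\in\Delta,\ 0\le i\le n+2\}$ is
$d$-separated, and each member $\delta P_i$ has a well-defined \emph{type}
$i$. By $(*)$, the hyperplanes $P_0,\dots,P_{n+2}$ are walls of one chamber
$Q$ of $\cP$. Let $D$ be the stabilizer of $Q$ in $\Delta$. The quotient
$Y=D\backslash Q$ is compact, because a compact set whose $\Delta$-translates
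cover $\Hy^n$ meets only finitely many chambers. This is the block of the
Introduction.

Let $W$ be the reflection group of $Q$, with its tiles and mirrors as in
\S\ref{refl}. The group $D$ normalizes $W$ and meets it trivially. Put
$$\Gamma=W\rtimes D\le H.$$
This group permutes the tiles transitively, and the stabilizer $D$ of $Q$ is
discrete and acts cocompactly on $Q$. So $\Gamma$ is a cocompact lattice.

Send the reflection in a wall of $Q$ to $a$ if the wall has type at most $n$,
to $b$ if it has type $n+1$, and to $c$ if it has type $n+2$. This defines an
epimorphism $W\to F$. Since $D$ preserves types, it extends to
$\varphi:\Gamma\to F$ with $\varphi(D)=1$.

Let $p:\Hy^n\to Q$ be the folding map, equal to $w^{-1}$ on $wQ$. It does not
increase distances, and $p(w\delta x)=\delta p(x)$ for $w\in W$ and
$\delta\in D$. Hence $\ell(\delta)\le\ell(w\delta)$, and (b) gives
\begin{equation}\label{short}
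\gamma\in\Gamma,\quad\ell(\gamma)<3d\quad\Longrightarrow\quad\gamma\in W.
\end{equation}
In particular, a non-trivial element of finite order in $\Gamma$ lies in $W$,
as it has a fixed point. It is then conjugate to a generator, and so is not in
$K$. This proves~(i).
\medskip

{\noindent\bf Step 4: rigidity.}
In this step the indices $i,j$ run over $0,\dots,n$. Let $\rho_i$ be the
reflection in $P_i$. The products $\rho_i\rho_j$ lie in $K$, so (ii) will
follow from
\begin{equation}\label{rigid}
h\in H,\quad h\rho_i\rho_jh^{-1}\in\Gamma\ \text{ for all }i,j
\quad\Longrightarrow\quad h\in\Gamma.
\end{equation}
For $i\ne j$ we have $\ell(h\rho_i\rho_jh^{-1})=2d_{ij}<3d$, so these elements
lie in $W$ by \eqref{short}. There are at least three indices, so
Lemma~\ref{mirror} shows that every $hP_i$ is a mirror. By $(*)$, these
mirrors are walls of one tile $wQ$. Replacing $h$ by $w^{-1}h$, we may assume
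that they are walls of $Q$.

Now $hP_i$ belongs to $\cP$; let $\tau(i)$ be its type. For $i\ne j$, the
hyperplanes $hP_i$ and $hP_j$ are at distance $d_{ij}$, so (c) gives
$\tau(i)\ne\tau(j)$ and $d_{\tau(i)\tau(j)}=d_{ij}$. Thus
$\{\tau(i),\tau(j)\}=\{i,j\}$ for all $i\ne j$. With at least three indices,
this implies $\tau(i)=i$.

It follows that $hv_i=\pm\delta_iv_i$ for some $\delta_i\in\Delta$. Hence
$hv_i\in L$, and $hv_i\equiv\varepsilon_iv_i \pmod{mL}$ with
$\varepsilon_i=\pm1$. Since
$$(v_i,v_j)=(hv_i,hv_j)\equiv\varepsilon_i\varepsilon_j(v_i,v_j)\pmod{m\cO},$$
the signs $\varepsilon_i$ are all equal, by (a). So in the basis
$v_0,\dots,v_n$ the matrix of $h$ has entries in $\cO$, has determinant
$\pm1$, and is congruent to $\pm1$ modulo $m$. In other words, $h\in\Delta$.
Finally, $hQ$ and $Q$ are chambers of $\cP$ with the common walls $hP_0$ and
$hP_1$, so they coincide. Therefore $h\in D\le\Gamma$.
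\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $A\le F$ from Proposition~\ref{graph} and put $B=\varphi^{-1}(A)$. Since
$K$ and $A$ are torsion-free, so is $B$, and $M=B\backslash\Hy^n$ is a compact
hyperbolic manifold. If $h\in N_H(B)$, then $hKh^{-1}\le B\le\Gamma$, so
$h\in\Gamma$ by Proposition~\ref{lattice}(ii). Hence
$$\Isom(M)\cong N_H(B)/B=N_\Gamma(B)/B\cong N_F(A)/A\cong G.$$
The volume of $M$ is $(2r+6)|G|\vol(Y)$, and $r$ can be any sufficiently large
integer. This gives infinitely many manifolds.
\end{proof}

\section{Remarks}

\subsection{}
The manifolds of~\cite{BL} are orientable and have only orientation preserving
isometries. A small change in our construction gives this as well. It also
answers a question of P.~M.~Neumann recorded in the closing remarks of that
paper: \emph{for any homomorphism $\chi:G\to\{\pm1\}$, the manifolds in
Theorem~\ref{main} can be chosen orientable, with $G$ acting on the
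orientation by $\chi$.}

Choose the signs of the $v_i$ so that they point out of $Q$. A wall of $Q$ of
type $1$ has an outward normal $\pm\delta v_1$ with $\delta\in\Delta$. Call
the wall \emph{negative} if this vector is congruent to $-v_1$ modulo $mL$.
Note that $m>2$ by (a), so $P_1$ is not negative. Let $D'\le D$ be the
subgroup acting trivially on $L/mL$, and put $\Gamma'=W\rtimes D'$. Define
$\varphi':\Gamma'\to F$ like $\varphi$, except that the reflections in
negative walls go to $b$. This is legitimate because $D'$ permutes the
negative walls.

As before, $B=\varphi'^{-1}(A)$ is torsion-free and contains $\rho_i\rho_j$
for $i,j\le n$, so $N_H(B)\le\Gamma$ by \eqref{rigid}. Suppose that
$h=w\delta$ normalizes $B$, where $w\in W$ and $\delta\in D\smallsetminus D'$.
Then $\delta P_1$ is negative, so $\varphi'(h\rho_0\rho_1h^{-1})$ is a
conjugate of $ab$ lying in $A$. This is impossible, as $ab$ has no fixed point
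in $\Omega$. Hence $N_H(B)\le\Gamma'$, and again $\Isom(M)\cong G$.

The elements of $D'$ have determinant $1$. So on $\Gamma'$ we have
$\det=\epsilon\circ\varphi'$, where $\epsilon:F\to\{\pm1\}$ sends $a,b,c$ to
$-1$. If $\chi$ is trivial, take $r$ odd. Otherwise take $r$ even and all the
generators $g_i$ outside $\ker\chi$. In both cases each of $a,b,c$ changes the
sign of the function $(x,g)\mapsto(-1)^x\chi(g)$ on $\Omega$. Therefore
$A\le\ker\epsilon$, so that $M$ is orientable, and $\epsilon$ induces $\chi$
on $N_F(A)/A\cong G$.

\subsection{}
Belolipetsky and Lubotzky also ask for bounds on the least volume $V(n,G)$ of
a compact hyperbolic $n$-manifold with isometry group $G$. Upper bounds of
order $|G|^9$ for $n=3$, and of order $|G|\log^2|G|$ for finite volume
$4$-manifolds, were obtained in~\cite{CFMP} and~\cite{KS}. Let $\rk$ denote
the minimal number of generators. Then there are positive constants $c_n,C_n$
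such that, for every non-trivial finite group $G$,
$$c_n\,|G|\rk(G)\le V(n,G)\le C_n\,|G|\rk(G).$$
For the upper bound, take $r=\max\{2,\rk(G)\}$ in the proof of
Theorem~\ref{main} and note that $Y$ depends only on $n$. The lower bound
follows from Gelander's theorem~\cite{Ge} that
$\rk(\Lambda)\le C\vol(\Lambda\backslash\Hy^n)$ for all lattices $\Lambda$ in
$\Isom^+(\Hy^n)$, with $C=C(n)$. Indeed, let $M=B\backslash\Hy^n$ have
isometry group $G$, and let $\Lambda$ be the orientation preserving subgroup
of $N_H(B)$. Then
$$\rk(G)\le\rk(\Lambda)+1\le2\rk(\Lambda)\le4C\vol(M)/|G|.$$

\subsection{}
The proof does not depend on whether $\Gamma$ is arithmetic, and we make no
claim about this. Arithmetic examples are provided by~\cite{BC}. For
non-compact manifolds of finite volume, which we have not considered, see
\cite{BL} and~\cite{BC}.

\end{document}
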